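# Critical exponents and growth of power-free languages over every alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every $k\ge2$, every real number at least the repetition threshold $\mathrm{RT}(k)$ is the critical exponent of an infinite word over $k$ letters. This answers a question of Krieger and Shallit. We also complete the proof of Ochem's conjecture that there are exponentially many threshold words for every $k\ge 3$. Finally, we show that the growth rate of power-free words is computable, continuous at irrational exponents, and strictly increasing in the exponent wherever it exceeds $1$. In that range, circular words have the same growth rate as ordinary words. None of the new arguments uses a computer.

## 1. Introduction

The *exponent* of a nonempty finite word is its length divided by its least period. The *critical exponent* $E(x)$ of a word $x$ is the supremum of the exponents of its factors. A word is *$\alpha$-free* if all its factors have exponent $<\alpha$, and *$\alpha^+$-free* if they all have exponent $\le\alpha$. We write $\gamma_k(\alpha)$ and $\gamma_k(\alpha^+)$ for the growth rates $\lim |L_n|^{1/n}$ of these two languages over $k$ letters, where $L_n$ is the set of words of length $n$ in a language $L$.

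The *repetition threshold* $\mathrm{RT}(k)$ is the least critical exponent of an infinite word over $k$ letters. Dejean's conjecture [6], whose proof was completed in [2, 5, 15], gives $\mathrm{RT}(3)=7/4$, $\mathrm{RT}(4)=7/5$, and $\mathrm{RT}(k)=k/(k-1)$ otherwise. The $\mathrm{RT}(k)^+$-free words over $k$ letters are called *threshold words*.

### Previous results

**Critical exponents.** Krieger and Shallit [11] showed that every $\alpha>1$ is a critical exponent over some alphabet. They asked whether $k$ letters suffice whenever $\alpha$-powers are avoidable over $k$ letters. Currie and Rampersad [4] proved this for $k=2$ and conjectured it for all $k$. Vaslet [21] proved it for $k=3$. I know of no solution for any $k\ge4$.

**Threshold words.** Ochem [13] conjectured that $\gamma_k(\mathrm{RT}(k)^+)>1$ for all $k\ge3$. This has been proved for

- $k=3,4$ by Ochem [13];
- $5\le k\le10$ by Kolpakov and Rao [10];
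- odd $k$ with $7\le k\le101$ by Tunev and Shur [20];
- $k\ge27$ by Currie, Mol and Rampersad [3].

These results leave $k=12,14,\dots,26$. A recent manuscript of Tunev [19] proposes computer-verified constructions for particular alphabet sizes, including some even ones. It also treats circular threshold words, so it may overlap with individual cases of Theorems B and C(d) below.

For $k=2$, we have $\gamma_2(\alpha^+)>1$ exactly when $\alpha\ge7/3$ [8].

**Growth rates and circular words.** A word is *cyclically in* $L$ if all its conjugates belong to $L$. Shur [17] asked whether cyclically square-free ternary words have the same growth rate as square-free ternary words. Bui and Rosenfeld [1] proved the analogous statement for $k\ge5$ and left $k=3,4$ open. They also proved that growth rates are computable under a numerical condition on the forbidden factors. Mol and Rampersad [12] proved that arbitrarily long circular threshold words exist for $k\ge45$, and left $4\le k\le44$ open.

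### New results

**Theorem A.** *Let $k\ge2$ and let $\alpha\ge \mathrm{RT}(k)$ be real.*

*(a) Some infinite word over $k$ letters has critical exponent $\alpha$.*

*(b) If $k\ge3$, the word can be chosen uniformly recurrent.*

*(c) The set of all such words has Hausdorff dimension $\log_k\gamma_k(\alpha^+)$, which is positive for $k\geq 3$.*

In (c), two words are at distance $k^{-j}$ if their longest common prefix has length $j$.

**Theorem B.** *For every even $k\ge12$, we have $\gamma_k(\mathrm{RT}(k)^+)\ge 1.8^{1/(2k^2)}$. Together with the cases listed above, this proves Ochem's conjecture for all $k\ge3$.*

**Theorem C.** *Let $k\ge2$.*

*(a) If $\alpha<\beta$ and $\gamma_k(\alpha^+)>1$, then $\gamma_k(\alpha^+)<\gamma_k(\beta)$. In particular, for $k\geq3$, the function $\gamma_k$ is strictly increasing on $[\mathrm{RT}(k),\infty)$.*

*(b) At every $\alpha>\mathrm{RT}(k)$, the function $\gamma_k$ has left limit $\gamma_k(\alpha)$ and right limit $\gamma_k(\alpha^+)$. In particular, it is continuous at irrational $\alpha$.*

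*(c) There is an algorithm that, given $k$ and a rational $\alpha>1$, computes $\gamma_k(\alpha)$ and $\gamma_k(\alpha^+)$ to any prescribed precision.*

*(d) Let $L$ be the $\alpha$-free or $\alpha^+$-free language over $k$ letters, and suppose its growth rate is $\gamma>1$. If $c_n$ words of length $n$ are cyclically in $L$, then $\limsup c_n^{1/n}=\gamma$.*

Part (d) answers Shur's question, with growth rate understood as a limit superior. With Theorem B, it also gives arbitrarily long circular threshold words for every $k\ge3$. Hence the weak circular repetition threshold equals $\mathrm{RT}(k)$, as conjectured (see [12]).

Section 2 proves Theorem A(a), Section 3 proves Theorem B, and Sections 4–6 prove the rest. We write $x[i,j)=x_i\cdots x_{j-1}$.

## 2. Every exponent above the threshold occurs

The proof is an intermediate value argument. We move from a word of small critical exponent to one of large critical exponent by prepending short pieces, without creating new short factors.

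**Lemma 1.** *Let $M>|u|$. If all factors of $uy$ of length at most $M$ have exponent at most $e$, then*
$$E(uy)\le\max\Big(e,\ \frac{E(y)}{1-|u|/M}\Big).$$

*Proof.* Take a factor of length $r>M$ and period $p$. Deleting at most $|u|$ initial letters leaves a factor of $y$. Hence $r(1-|u|/M)\le r-|u|\le E(y)p$. ∎

**Lemma 2.** *Let $z$ be a uniformly recurrent infinite word and $w$ a finite word with $E(wz)<\alpha$. For every $\beta<\alpha$ there is a finite word $v$ with $\beta<E(wvz)<\alpha$.*

*Proof.* We may assume $E(wz)<\beta$. Make the following choices in order.

- Choose $\lambda>1$ with $\lambda^2\beta<\alpha$.
- Choose $M>|w|$ with $(1-|w|/M)^{-1}\le\lambda$, and let $m$ be the prefix of $z$ of length $M$.
- Choose $G\geq M$ such that every factor of $z$ of length $G$ contains $m$.
- Choose $N>G$ with $(1-G/N)^{-1}\le\lambda$, and let $P$ be the prefix of $z$ of length $N$.

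Since $P$ recurs, $z$ has a prefix $uP$ with $u$ nonempty. By induction on $j$, the word $u^jz$ begins with $P$, and all its factors of length $N$ are factors of $z$. Fix $j>\beta$, so that $E(u^jz)>\beta$.

List, from shortest to longest, the suffixes of $u^jz$ that begin with $m$ and start no later than the displayed $z$:
$$z=y_0,\ y_1,\ \dots,\ y_t=u^jz.$$
Each $y_i$ is obtained from $y_{i-1}$ by prepending at most $G$ letters. Let $i$ be least with $E(y_i)>\beta$. Then $i\geq1$, and Lemma 1, applied at length $N$, gives $E(y_i)\le\lambda\beta$.

A factor of $wy_i$ of length at most $M$ is a factor either of $y_i$ or of $wm$, which is a prefix of $wz$. So Lemma 1 gives $\beta<E(wy_i)\le\lambda^2\beta<\alpha$. Write $y_i=vz$. ∎

*Proof of Theorem A(a).* The case $\alpha=\mathrm{RT}(k)$ holds by definition, so let $\alpha>\mathrm{RT}(k)$. The orbit closure of any infinite word contains a uniformly recurrent word. Hence there is a uniformly recurrent $z_1$ with $E(z_1)<\alpha$. Let $w_1$ be empty.

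Suppose $E(w_jz_j)<\alpha$ with $z_j$ uniformly recurrent. Lemma 2 gives $v$ with $\alpha-1/j<E(w_jvz_j)<\alpha$. Write this word as $w_{j+1}z_{j+1}$, where $w_{j+1}$ is longer than $w_jv$ and contains a factor of exponent $>\alpha-1/j$. Then $z_{j+1}$ is a suffix of $z_j$, so it is uniformly recurrent. The limit of the words $w_j$ has critical exponent $\alpha$. ∎

## 3. Threshold words over even alphabets

Let $k=2\nu\ge12$, with alphabet $\mathbb Z_k$. We start from a periodic word whose rows are the zigzags of a Williams Latin square [23], and we relabel it from time to time by a 3-cycle. Following letters from row to row comes from Pansiot's encoding [14] and its cylindric representation [18]. The use of a counter to delay the return of a permutation is inspired by Carpi [2].

### 3.1 The construction

Write a position $i\ge0$ as $i=k\rho+j$, with *row* $\rho$ and *column* $0\le j<k$. Define $y_i\in\mathbb Z_k$ by
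$$y_i=\begin{cases}(\rho+j)/2&\text{if }\rho+j\text{ is even},\\ (\rho-j-1)/2&\text{if }\rho+j\text{ is odd}.\end{cases}\tag{1}$$
Rows $2s$ and $2s+1$ of $y$ are
$$s,\ s-1,\ s+1,\ s-2,\ \dots,\ s+\nu\qquad\text{and}\qquad s,\ s+1,\ s-1,\ s+2,\ \dots,\ s+\nu.$$
Row $2s+1$ arises from row $2s$ by swapping columns $(1,2),\dots,(k-3,k-2)$. Row $2s+2$ then arises by swapping columns $(0,1),\dots,(k-2,k-1)$. In particular, any $k+1$ consecutive positions of $y$ contain every letter.

For $s\ge0$, *block $s$* consists of the $2k$ positions starting at the last position of row $2s+1$. Its first three letters in $y$ are $s+\nu,\ s+1,\ s$. The positions before block $0$ form block $-1$.

Let $\kappa_s$ be the 3-cycle $s\mapsto s+1\mapsto s+\nu\mapsto s$ of $\mathbb Z_k$. Some indices $s\geq 0$ will be declared *active*. Put $g_{-1}=\mathrm{id}$. Put $g_s=g_{s-1}\circ\kappa_s$ if $s$ is active, and $g_s=g_{s-1}$ otherwise. Our word $x$ is defined by
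$$x_i=g_s(y_i)\qquad\text{for }i\text{ in block }s.$$

To choose the active indices, put $d=\lfloor\nu/2\rfloor-1\ge2$ and $Q=11^d$. Since $k\le4d+6$,
$$Q\ge4k+3.\tag{2}$$
The sets $Z_c=\{2c,\,2c+1,\,2c+\nu,\,2c+\nu+1\}$, for $0\le c\le d$, are disjoint. Label the elements of $Z_c$ as $1,2,3,4$ in the order shown. In one-line notation, right composition with $\kappa_{2c}$ and with $\kappa_{2c+\nu}$ acts on permutations of $Z_c$ by
$$A:\ a_1a_2a_3a_4\mapsto a_2a_3a_1a_4,\qquad B:\ a_1a_2a_3a_4\mapsto a_3a_2a_4a_1.$$
Consider the following table, with $q$ taken modulo $11$.

| $q$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $u_q$ | 1234 | 3241 | 2431 | 4321 | 4213 | 4132 | 1342 | 3412 | 3124 | 2143 | 1423 |
| $v_q$ | 1234 | 2431 | 4321 | 3241 | 2143 | 1342 | 3412 | 4132 | 3124 | 1423 | 4213 |

Each line has eleven distinct entries. Moreover $v_q\in\{u_q,A(u_q)\}$ and $u_{q+1}\in\{v_q,B(v_q)\}$.

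Fix a binary sequence $w=w_0w_1\cdots$. The active indices are exactly the following.

- For $0\le c<d$ and $e=11^cq$ with $q\ge0$: the index $ke+2c$ if $v_q\ne u_q$, and the index $ke+2c+\nu$ if $u_{q+1}\ne v_q$.
- For $e\ge0$: the index $ke+2d$ if $w_e=1$.

Every active index is congruent modulo $\nu$ to one of $0,2,\dots,2d$, and $2d\le\nu-2$. Thus **no two active indices differ by $\pm1$ modulo $\nu$**. Also, every $g_s$ fixes the letter $2d+\nu+1$.

**Lemma 3.** *If $g_s=g_{s+kj}$ with $j\ge1$, then $Q\mid j$.*

*Proof.* Write $s=ke+t$ with $e\ge0$ and $-1\le t\le k-2$. For $c<d$, put $q=\lceil e/11^c\rceil$. The restriction of $g_s$ to $Z_c$ is $u_q$, $v_q$ or $u_{q+1}$. Which expression applies depends only on $t$ and on whether $11^c\mid e$.

If $11^c\mid j$, replacing $s$ by $s+kj$ therefore moves this restriction $j/11^c$ places along one line of the table. Equality forces $11^{c+1}\mid j$. Induction on $c$ finishes the proof. ∎

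A *repeat* $(I,p)$ consists of an interval $I$ and an integer $p\ge1$ such that $x_i=x_{i+p}$ for all $i\in I$. Its *length* is $m=|I|$. It is *bad* if $p<m(k-1)$. Factors of exponent greater than $k/(k-1)$ correspond exactly to bad repeats.

### 3.2 Short repeats

Let $i+k+f(i)$ be the next position after $i$ that carries the letter $x_i$. On rows $2s$ and $2s+1$, the values of $f$ are
$$0\,(+-)^{\nu-1}\,0\,(+-)^{\nu}\quad(s\text{ inactive}),\qquad 0\,(+-)^{\nu}\,0\,(+-)^{\nu-1}\quad(s\text{ active}),$$
where $\pm$ means $\pm1$. The first pattern is that of $y$. Activating $s$ changes only the three steps that end at the first three positions of block $s$. In (row, column) coordinates these steps become
$$(2s,k-1)\to(2s+2,0),\quad (2s+1,0)\to(2s+1,k-1),\quad (2s+1,1)\to(2s+2,1),$$
which gives the second pattern.

Call $i$ a *pause* if $f(i)=0$. Consecutive pauses are $k-1$ or $k+1$ apart, and $f(i)\neq f(i+1)$ for all $i$.

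A letter cannot take a $+$ step and a $-$ step consecutively, in either order. Otherwise a pair $(+-)$ would start both at some $i$ and at $i+k$. The $k-2$ positions between these pairs contain an even number of pauses, and at most one, hence none. This would give $k+2$ consecutive positions without a pause, which is impossible.

**Lemma 4.** *No bad repeat has length $m\le\nu$.*

*Proof.* Follow each letter from $i\in I$ to $i+p$ through its successive occurrences. If this takes $r$ steps, then $r(k-1)\le p<m(k-1)$, so $1\le r<m$. Also $|p-rk|\le r<k/2$. Hence $r$ is the same for all $i\in I$.

Suppose some letter does not pause. Then all its steps are equal, so $|p-rk|=r$. This forces all steps of all $m\ge2$ letters to be equal, contradicting $f(i)\ne f(i+1)$.

So every letter pauses. Since $r<m$, two letters pause after the same number $b$ of steps, where $0\le b<r$. Their distance is positive, is at most $m-1$ at the start and at the end, and changes by at most $2$ in each step. It does not change in the step where both pause. The two pauses are therefore at distance at most
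$$m-1+2\min(b,\,r-1-b)\le m+r-2\le k-3,$$
a contradiction. ∎

### 3.3 Longer repeats

Given a repeat $(I,p)$, put $\Delta_i=y_{i+p}-y_i\in\mathbb Z_k$. Cut $I$ just before each $i$ such that $i$ or $i+p$ starts a row, and call the pieces *segments*.

On a segment, the row difference $R$ and the column difference $D$ between $i+p$ and $i$ are constant. We have $p=kR+D$, and the segment has length at most $k-|D|$. Call it *parallel* if $R+D$ is even, and *antiparallel* otherwise. The definitions and (1) give two facts.

**(S1)** Within a segment, $y_{i+2}-y_i=\pm1$, with sign depending only on the parity of $i$. In a parallel segment, $\Delta_i$ alternates between $(R+D)/2$ and $(R-D)/2$. In an antiparallel segment, $y_{i+p+2}-y_{i+p}=-(y_{i+2}-y_i)$.

**(S2)** Any $k$ consecutive positions meet at most three segments, and at most two if $k\mid p$. If $k\nmid p$, the two types alternate, and every segment other than the first and last has length $|D|$ or $k-|D|$.

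**Lemma 5.** *No repeat with $p\le k^2$ has length $7$.*

*Proof.* Suppose $(I,p)$ is such a repeat. For $i\in I$, the block numbers of $i$ and $i+p$ differ by at most $\nu$. The active cycles applied in between have distinct indices modulo $\nu$, so they have disjoint supports. Hence either $y_i=y_{i+p}$, or $y_i=\kappa_s(y_{i+p})$ for a single active $s$. It follows that
$$\Delta_i\in\{0,\,-1,\,\nu,\,\nu+1\}.\tag{3}$$
The three nonzero values correspond to $y_i=s+1,\ s,\ s+\nu$, respectively.

Since $\nu\ge6$, no two values in (3) differ by $\pm2$. By (S1), antiparallel segments therefore have length at most $2$.

Suppose $i,i+1,i+2$ lie in a parallel segment. Then $\Delta_i=\Delta_{i+2}$ and $y_{i+2}=y_i\pm1$. A nonzero value of $\Delta_i$ would give two active indices differing by $\pm1$ modulo $k$. So $\Delta_i=0$, which means that $R+D$ or $R-D$ is divisible by $2k$.

As $0\le R\le k$ and $|D|\le k-3$, we get $R=|D|$ and $\Delta_{i+1}=R$, with $1\le R\le k-3$. By (3), $|D|\in\{\nu,\nu+1\}$. In particular $\Delta_{i+1}\neq0$, so $i+3$ is not in the segment. Thus every segment has length at most $3$.

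If some segment has length $3$, then $p\equiv\nu$ or $\nu\pm1\pmod k$. By (S2), any segment other than the first and last would have length at least $\nu-1\ge5$. So there are at most two segments, and $|I|\le6$. Otherwise there are at most three segments, each of length at most $2$, and again $|I|\le6$. ∎

**Lemma 6.** *Every bad repeat satisfies $2k^2\mid p$.*

*Proof.* Lemmas 4 and 5 give $p>k^2$. Hence $m\ge k+2$.

Partition $\mathbb Z_\nu$ into the intervals $\{0,1\},\dots,\{2d,2d+1\}$ and, if $\nu$ is odd, $\{\nu-1\}$. There are at least three parts. The *colour* of a letter is the part containing its residue modulo $\nu$. Every $g_s$ preserves colours, so $y_i$ and $y_{i+p}$ have the same colour for $i\in I$.

Along $a,a+1,a+2$ the colour changes at least once, always to the cyclically next colour. Along $a',a'-1,a'-2$ it can change only to the previous colour. By (S1), antiparallel segments therefore have length at most $4$.

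There is a parallel segment of length at least $4$. Otherwise, applying (S2) to the first $k$ positions of $I$ would give $k\le4+3+4=11$.

The colours of $a$ and $a+1$ together determine $a$ modulo $\nu$. So on this parallel segment both $(R+D)/2$ and $(R-D)/2$ are divisible by $\nu$. Hence $R\equiv D\pmod k$ and $D\in\{0,\pm\nu\}$.

Suppose $D=\pm\nu$. Then $p>k^2$ forces $R\ge3\nu$. So $p\ge3\nu(k-1)$ and $m>3\nu$. By (S2), $I$ contains two consecutive segments of length $\nu$. One of them is antiparallel, which is impossible since $\nu>4$.

Thus $D=0$ and $k\mid R$, and (1) gives $y_{i+p}=y_i+R/2$ for all $i$. Some $i\in I$ has $y_i=2d+\nu+1$. Every $g_s$ fixes this letter, so $y_{i+p}=y_i$. Therefore $2k\mid R$, and $2k^2\mid p$. ∎

*Proof of Theorem B.* Let $(I,p)$ be a bad repeat. By Lemma 6, $p=2k^2j$ for some $j\geq1$. Translation by $p$ preserves $y$ and sends block $s$ into block $s+kj$.

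Since $m>p/(k-1)>2k+2$, the interval $I$ contains $k+1$ consecutive positions of some block $s$. These contain every letter of $y$, so $g_s=g_{s+kj}$. By Lemma 3, $j=Qa$ for some $a\ge1$.

By (2), $m>2kQa\ge2k(4ka+3)$. So $I$ contains $4ka+1$ consecutive whole blocks, and $g_s=g_{s+kj}$ for each of them. Hence, for $4ka$ consecutive indices $s\ge0$, the index $s$ is active if and only if $s+kj$ is. In particular,
$$w_e=w_{e+Qa}\quad\text{for }4a\text{ consecutive values of }e.\tag{4}$$

Let $t_N$ be the number of binary words of length $N$ in which (4) holds for no $a\geq 1$. We show by induction that $t_{N+1}\ge1.8\,t_N$, using a standard counting method (see [1, 16]). If appending a letter creates an instance of (4), then the last $4a$ letters are determined by the earlier ones. Hence, with $t_j=0$ for $j<0$,
$$t_{N+1}\ge2t_N-\sum_{a\ge1}t_{N+1-4a}\ge\Big(2-\frac{1.8}{1.8^4-1}\Big)t_N\ge1.8\,t_N.$$

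Extend each of these $t_N$ words by zeros, and take the prefix of length $2k^2N$ of the corresponding $x$. A bad repeat in this prefix would give an instance of (4) inside $w_0\cdots w_{N-1}$. So the prefix is a threshold word. It determines $g_s$ for $s\le kN-2$, and hence determines $w_0\cdots w_{N-1}$. There are therefore at least $1.8^N$ threshold words of length $2k^2N$. ∎

## 4. Cutting and pasting typical words

From now on, fix an alphabet of size $k\ge2$. For $\alpha>1$ and a finite set $F$ of words, let $L(\alpha,F)$ and $L(\alpha^+,F)$ consist of the $\alpha$-free and the $\alpha^+$-free words with no factor in $F$. We call these *power-free languages*. The extra constraints $F$ are needed in Section 6.

The *entropy* of a factorial language $L$ is
$$h(L)=\lim_n \tfrac1n\log|L_n|=\inf_n\tfrac1n\log|L_n|.$$
We use the following standard facts (see [22]).

- If $L$ is infinite, the bi-infinite words with all factors in $L$ form a subshift of entropy $h(L)$. This subshift carries an ergodic measure of entropy $h(L)$.
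- Birkhoff's ergodic theorem.
- The Shannon–McMillan–Breiman theorem: if $\mu$ is ergodic with entropy $h$, then for almost every $x$ the cylinder of $x[0,n)$ has measure $e^{-hn+o(n)}$.

The next proposition turns a typical long factor into a power of nearly any chosen exponent, without creating other significant repetitions. Together with Section 5, it plays the role of Katok's closing and horseshoe arguments in smooth dynamics [9].

**Proposition 7.** *Let $\mu$ be an ergodic measure on bi-infinite words, with entropy $h>0$. Let $\tau>1$ be a non-integer, let $0<\varepsilon<1$, and let $N_0\geq1$. For all large $n$, there are at least $e^{(h-\varepsilon)n}$ words $u$ with $(1-\varepsilon)n\le|u|\le n$ and the following property.*

*There are a word $x=x^-ux^+$ in the support of $\mu$ and a nonempty prefix $v$ of $u$ such that $U=u^{\lfloor\tau\rfloor}v$ satisfies $\big||U|/|u|-\tau\big|<\varepsilon$. Moreover, if a factor of $z=x^-Ux^+$, of length $r$ and period $p$, is not a factor of $x$, then $r>N_0$ and*
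$$r\le(1+\varepsilon)p,\qquad\text{or}\qquad p\ge|u|\ \text{ and }\ r\le(1+\varepsilon)|U|.\tag{5}$$

*Proof.* Write $\tau=s+\phi$ with $s=\lfloor\tau\rfloor$. Put $J_1=[0,\zeta]$, $J_2=[\phi-\zeta,\phi+\zeta]$ and $J_3=[1-\zeta,1]$. Choose $\zeta>0$ so small that these intervals are disjoint, that $2\zeta\log k<\varepsilon/2$, and that all $t_a\in J_a$ satisfy
$$t_3-t_1\ge1-\varepsilon,\qquad \Big|\frac{t_2-t_1}{t_3-t_1}-\phi\Big|<\varepsilon.$$
Let $2g$ be the least distance between two of the intervals. Choose $\delta>0$ so small that $\lambda=(4s+5)(1+1/g)\delta$ satisfies $1-\lambda\ge(1+\varepsilon)^{-1}$.

**Step 1: long factors are hard to predict.** Let $T$ be the shift, and let $\iota(x)=-\log\mu(x_0\mid x_{-1},x_{-2},\dots)$, so that $\int\iota\,d\mu=h$. Call the window $[j,j+\ell)$ *unlikely* in $x$ if
$$\sum_{i=j}^{j+\ell-1}\iota(T^ix)\ge h\ell/2.$$
Equivalently, $x[j,j+\ell)$ has conditional probability at most $e^{-h\ell/2}$ given the coordinates before $j$. So if an event $D$ and a word $\psi(x)$ depend only on those coordinates, then
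$$\mu\{x\in D:\ x[j,j+\ell)=\psi(x)\text{ and this window is unlikely}\}\le e^{-h\ell/2}\mu(D).\tag{6}$$
This applies to the event $x[j,j+\ell)=x[j-p,j-p+\ell)$ for any $p\ge1$. Indeed, that event says that $x[j,j+\ell)$ is a prefix of $x[j-p,j)^\omega$.

Let $G_N$ be the set of $x$ such that, for every $r\ge N$, every window of length $\lceil\delta r\rceil$ in $[-r,r)$ is unlikely. Birkhoff's theorem for $T$ and $T^{-1}$ gives $\mu(G_N)\to1$.

Let $H_N$ be the set of $x\in G_N$ such that, for every $r\ge N$, no word of length $\lceil\delta r\rceil$ occurs twice in $x[-r,r)$. By (6),
$$\mu(G_N\setminus H_N)\le\eta_N,\qquad\text{where }\ \eta_N=\sum_{r\ge N}4r^2e^{-h\delta r/2}\to0.$$
Fix $N\ge N_0$ with $\mu(H_N)\ge1/2$ and $\eta_N\le1/24$. By averaging, there is a cylinder $D$ on the coordinates $[-N,0)$ such that $B=H_N\cap D$ has $\mu(B)\ge\mu(D)/2>0$.

**Step 2: three compatible cuts.** Say that an ordered pair $(x,y)$ *clashes at scale $r$* if $x[-r,0)$ and $y[0,r)$ have a common factor of length $\lceil\delta r\rceil$.

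Fix $x$. By (6), the set of $y\in B$ such that $(x,y)$ clashes at some scale $r\ge N$ has measure at most $\eta_N\mu(D)\le\mu(B)/12$. A triple has six ordered pairs. So the triples in $B^3$ with no clash at any scale $r\ge N$ have product measure at least $c=\mu(B)^3/2$.

Choose $N'\ge N$ with $6\eta_{N'}<c/2$. Let $\Omega$ be the set of triples in $B^3$ with no clash at scales in $[N,N']$. It is a finite disjoint union of measurable product sets, and $\mu^3(\Omega)\ge c$.

Now sample $x$ from $\mu$, and independently choose uniform integers $i_a\in nJ_a$ for $a=1,2,3$. Applying Birkhoff's theorem to the factors of these product sets, and then dominated convergence, gives
$$\Pr\big[(T^{i_1}x,T^{i_2}x,T^{i_3}x)\in\Omega\big]\longrightarrow\mu^3(\Omega).$$

For $a\ne b$ and $r\le gn$, the intervals $[i_a-r,i_a)$ and $[i_b,i_b+r)$ are disjoint. Apply (6) to windows in the later one. It shows that the probability that all three shifts lie in $B$ and some pair clashes at a scale in $(N',gn]$ is at most $6\eta_{N'}$.

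Hence, for large $n$, a set of $x$ of measure at least $c/3$ admits positions $i_a\in nJ_a$ such that
$$T^{i_a}x\in B\text{ for all }a,\text{ and no pair }(T^{i_a}x,T^{i_b}x)\text{ clashes at a scale in }[N,gn].\tag{7}$$
Pairs with $a=b$ are covered by the definition of $H_N$. We may assume that $x$ lies in the support of $\mu$.

Put $u=x[i_1,i_3)$ and $v=x[i_1,i_2)$. By the Shannon–McMillan–Breiman theorem, these $x$ give at least $e^{hn-o(n)}$ words $x[0,n)$. Each $u$ arises from at most $(n+1)k^{2\zeta n}$ of them. So there are at least $e^{(h-\varepsilon)n}$ words $u$. The required length estimates follow from the choice of $\zeta$.

**Step 3: repetitions in $z$.** Write $u=vv'$. Then $z=x^-(vv')^sv\,x^+$ has $2s+2$ junctions. Each joins a piece of $x$ ending at some $i_a$ to a piece starting at some $i_b$. Every position of $z$ thus has a *source* position in $x$.

Take a factor of $z$, of length $r$ and period $p$, that is not a factor of $x$. It crosses a junction. Consider its $r-p$ pairs of positions $(t,t+p)$.

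*Suppose $r\le gn$.* The factor crosses only one junction, so it lies in a word $x[i_a-r,i_a)\,x[i_b,i_b+r)$. The $N$ letters before $i_a$ and before $i_b$ agree, so $r>N$.

The pairs form at most three runs: both positions left of the junction, one on each side, and both on the right. By (7), each run has length less than $\delta r$. Hence $r-p\le3\delta r\le\lambda r$, and $r\le(1+\varepsilon)p$.

*Suppose $r>gn$.* Split the pairs into at most $4s+5$ runs, in each of which both positions stay within fixed pieces. All sources lie in $[i_1-(n+r),\,i_1+(n+r))$. Since $T^{i_1}x\in H_N$, a run in which the two sources differ has length less than $\delta(n+r)\le\delta(1+1/g)r$. Such runs contain at most $\lambda r$ pairs in total.

If there are no other pairs, then $r\le(1+\varepsilon)p$. Otherwise some pair has equal sources. Every such pair lies in $U$, and $p$ is then a multiple of $|u|$. There are at most $|U|-p$ such pairs, so $r-p\le\lambda r+|U|-p$. This gives the second alternative in (5). ∎

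**Corollary 8.** *Let $L$ be a power-free language with $h(L)>0$, and let $c_n$ be the number of words of length $n$ that are cyclically in $L$. Then $\limsup\frac1n\log c_n=h(L)$.*

*Proof.* Apply Proposition 7 to an ergodic measure of entropy $h(L)$ on the subshift of $L$. Take $\tau=5/2$ and $1+\varepsilon<\alpha$, and let $N_0$ be at least the length of every word of $F$.

A factor of a conjugate of $u$ is a factor of $z$ of length at most $|u|$. Either it is a factor of $x$, or it is longer than $N_0$ and, by (5), has exponent at most $1+\varepsilon$. So $u$ is cyclically in $L$. Some length in $[(1-\varepsilon)n,n]$ therefore has at least $e^{(h(L)-\varepsilon)n}/(n+1)$ such words. Let $\varepsilon\to0$. ∎

This proves Theorem C(d).

## 5. Removing all long repetitions

Let $L$ be $L(\alpha,F)$ or $L(\alpha^+,F)$. A *certificate* consists of a rational $\theta\in(0,1)$ with $(1-\theta)^{-1}<\alpha$, positive integers $n,M,d$, a word $m$ of length $M$, and a nonempty set $V$ of words of length $n-M$, such that:

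1. $3d\le\theta M$, $\ 2M/\theta\le n-M$, and every word of $F$ has length at most $M$.
2. For each $v\in V$, the word $vm$ is cyclically in $L$, and no word of length $d$ occurs twice in $vm$.
3. $|V|\ge32n^2\Lambda/\theta$, where $\Lambda=\max\{|L_a||L_b|: a+b=n-M-d\}$.

**Lemma 9.** *Given a certificate, there is a factorial language $L'\subseteq L$ with the following properties:*

- *$h(L')\ge\frac1n\log(|V|/2)$;*
- *every word of $L'$ longer than $M$ has exponent less than $(1-\theta)^{-1}$;*
- *every word of $L'$ of length $2n$ has a factor in $Vm$.*

*Proof.* Call a concatenation of blocks $v_1m\cdots v_tm$, with all $v_j\in V$, *admissible* if:

(a) no factor of length $d$ lying inside a $v_j$ also occurs starting between $1$ and $2n/\theta$ positions earlier;

(b) no factor has a period $p>2n/\theta$ and length at least $(1+\theta)p$.

Let $L'$ be the set of factors of admissible words. The third property is clear.

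*Counting.* Let $a_t$ be the number of admissible words with $t$ blocks, so $a_0=1$. We prove by induction that $a_{t+1}\ge|V|a_t/2$. Consider the $|V|a_t$ ways to append a block to an admissible word with $t$ blocks.

A violation of (a) is specified by a position and a distance, in at most $2n^2/\theta$ ways. The offending $d$ letters are then determined by the letters before them, which leaves at most $\Lambda$ choices for $v_{t+1}$. So at most $|V|a_t/4$ extensions violate (a).

A violation of (b) ends in the new block. Put $j=\lfloor\theta p/n\rfloor-1\ge1$. The preceding $j$ blocks are determined by $p$ and the first $t-j$ blocks. At most $2n/\theta$ values of $p$ give the same $j$. By the induction hypothesis, the number of extensions violating (b) is at most
$$|V|\frac{2n}\theta\sum_{j=1}^ta_{t-j}\le|V|\frac{2n}\theta\, a_t\sum_{j\ge1}\Big(\frac2{|V|}\Big)^j\le\frac{8n}\theta a_t\le\frac{|V|}4a_t.$$
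This completes the induction and proves the entropy bound.

*Repetitions.* A factor of length at most $M$ lies in some $v_jm$ or $mv_j$, so it belongs to $L$.

Suppose a factor of length $r>M$ has a period $p$ with $\ell=r-p\ge\theta r$. By (b), $p\le2n/\theta$. Its suffix $S$ of length $\ell\ge3d$ also occurs $p$ positions earlier. By (a), $S$ contains no $d$ consecutive letters of any $v_j$.

So $S$ meets exactly one of the displayed copies of $m$, say the one in $v_jm$, and it extends fewer than $d$ letters beyond that copy on each side. Hence $\ell\le2M$ and $r\le2M/\theta\le n-M$. The whole factor therefore starts inside $v_jm$. Removing its last $d$ letters exhibits a word of length $\ell-d\ge d$ occurring twice in $v_jm$, contrary to condition 2.

This proves the second property, and with it $L'\subseteq L$. ∎

**Lemma 10.** *Suppose $h=h(L)>0$. Let $C$ be a set of words cyclically in $L$, with $\limsup\frac1n\log|C_n|=h$. For every $\varepsilon>0$ there is a certificate with $Vm\subseteq C$ and $\frac1n\log(|V|/2)>h-\varepsilon$.*

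*Proof.* Fix any permitted $\theta$, and fix $0<\eta\le\theta/3$ with $\eta h<\varepsilon$. Let $n\to\infty$ along a sequence on which $|C_n|=e^{hn+o(n)}$. Put $M=\lfloor\eta n\rfloor$ and $d=\lfloor\theta M/3\rfloor$. Condition 1 holds for large $n$.

Uniformly for $j\le n$, we have $|L_j|\le e^{hj+o(n)}$. A word with a repeated factor of length $d$ is determined by the two starting positions and the letters outside the second occurrence. So at most $n^2e^{h(n-d)+o(n)}$ words of $C_n$ have such a factor. This is a negligible proportion, and we discard them.

Let $m$ be the most frequent suffix of length $M$ among the remaining words, and let $Vm$ be the set of those with this suffix. Then
$$|V|\ge e^{h(n-M)-o(n)},\qquad \Lambda\le e^{h(n-M-d)+o(n)}.$$
Since $d$ grows linearly in $n$, condition 3 and the entropy estimate hold for large $n$. ∎

Since $\theta$ can be arbitrarily small, almost all the entropy of $L$ is carried by words whose long factors have exponent close to $1$. Tunev [19] derives the existence of threshold words of this kind from a uniformly branching tree of threshold words.

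*Proof of Theorem C(b).* For fixed $n$ and all $\beta>\alpha$ close enough to $\alpha$, the $\beta$-free and the $\alpha^+$-free words of length $n$ coincide. Since entropy is an infimum over $n$, the right limit is $\gamma_k(\alpha^+)$.

The left limit is clear if $\gamma_k(\alpha)=1$. Otherwise, Corollary 8 and Lemmas 9 and 10 give $L'\subseteq L(\alpha,\emptyset)$ with entropy arbitrarily close to $\log\gamma_k(\alpha)$. Its finitely many words of length at most $M$ have exponent less than $\alpha$. Its other words have exponent less than $(1-\theta)^{-1}<\alpha$. So all words of $L'$ are $\beta$-free for a single $\beta<\alpha$. ∎

*Proof of Theorem C(c).* Dejean's theorem decides whether $L$ is finite, in which case its growth rate is $0$. Otherwise, the upper bounds $|L_n|^{1/n}$ converge to the growth rate.

Certificates are finite objects and can be checked effectively. By Corollary 8 and Lemmas 9 and 10, the growth rate is the supremum of $1$ and the numbers $(|V|/2)^{1/n}$ over all certificates. Enumerate upper and lower bounds until they are close enough. ∎

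## 6. Strict monotonicity and level sets

The following proposition contains Theorem C(a).

**Proposition 11.** *If $h=h(L(\alpha^+,F))>0$ and $\beta>\alpha$, then $h(L(\beta,F))>h$.*

*Proof.* Let $L=L(\alpha^+,F)$, and let $\mu$ be an ergodic measure of entropy $h$ on its subshift. Choose a non-integer $\tau$ and a small $\varepsilon$ with
$$\alpha<\tau-\varepsilon,\qquad(1+\varepsilon)(\tau+\varepsilon)<\beta.$$
Proposition 7, with $N_0$ large, gives $x=x^-ux^+$ in the support of $\mu$ and a word $z=x^-Ux^+$ that is $\beta$-free and avoids $F$. The word $U$ has exponent greater than $\alpha$. Write $U=uW$, so that $z$ is obtained from $x$ by inserting $W$. We will make this insertion independently at many places.

Let $K$ consist of the inserted $W$ and the $|U|$ letters on each side of it in $z$. Every occurrence of $U$ in $z$ meets the inserted $W$, and so lies in $K$. It follows that $K$ occurs only once in $z$. Indeed, a second occurrence would give a nonzero translation mapping the finite nonempty set of occurrences of $U$ into itself.

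Choose $R$ larger than the length of every word of $F$, with $1-5|K|/R>\alpha/\beta$. Let $J$ be the factor of $x$ consisting of the $R$ letters on each side of the insertion point. Its cylinder has positive measure. By the Birkhoff and Shannon–McMillan–Breiman theorems, there is $\rho>0$ such that $e^{hn-o(n)}$ words of $L_n$ contain $\lfloor\rho n\rfloor$ disjoint occurrences of $J$.

Fix such occurrences in each of these words, and let $0<\sigma<\rho$. Choose any $\lfloor\sigma n\rfloor$ of the occurrences and insert $W$ at their midpoints. Call the resulting word $y$, and *mark* its inserted letters.

*Different choices give different words.* A factor of $y$ of length at most $R$ either has no marked letter and belongs to $L$, or lies in one modified copy of $J$, which is a factor of $z$. Since $K\notin L$ and $K$ occurs only once in $z$, the occurrences of $K$ in $y$ correspond exactly to the insertions. So $y$ determines both the original word and the chosen occurrences. Moreover, whether a position is marked is determined by the letters within distance $|K|$ of it.

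*Each $y$ belongs to $L(\beta,F)$.* Factors of length at most $R$ have just been dealt with. Take a factor of length $r>R$ and period $p$. After removing $|K|$ letters from each end, its pattern of marks also has period $p$. Now delete the marked letters, of which there are at most $3|W|r/R$.

What remains is a factor of the original word. It has a period at most $p$, and its length is at least $r(1-5|K|/R)>r\alpha/\beta$. Since the original word is $\alpha^+$-free, this length is at most $\alpha p$. Hence $r<\beta p$.

We have constructed at least $e^{hn-o(n)}(\rho/\sigma)^{\sigma n}$ words of $L(\beta,F)$, all of length $n+|W|\lfloor\sigma n\rfloor$. Therefore
$$h(L(\beta,F))\ge\frac{h+\sigma\log(\rho/\sigma)}{1+\sigma|W|}.$$
This exceeds $h$ once $\log(\rho/\sigma)>h|W|$. ∎

**Proposition 12.** *Suppose $h=\log\gamma_k(\alpha^+)>0$, and let $0<\varepsilon<h$. There is a factorial language $L^*$ with $h(L^*)\ge h-\varepsilon$ such that every infinite word with all its factors in $L^*$ has critical exponent exactly $\alpha$.*

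*Proof.* First suppose $\gamma_k(\alpha)<\gamma_k(\alpha^+)$. Let $C$ consist of the words that are cyclically $\alpha^+$-free but not $\alpha$-free. By Corollary 8, $C$ satisfies the hypothesis of Lemma 10. The language $L'$ of Lemma 9 is then $\alpha^+$-free, and each of its long words has a factor of exponent $\alpha$. Take $L^*=L'$.

Now suppose $\gamma_k(\alpha)=\gamma_k(\alpha^+)$, which implies $\alpha>\mathrm{RT}(k)$. By Theorem C(b), there is $\alpha_0<\alpha$ with $\log\gamma_k(\alpha_0^+)>h-\varepsilon$. Choose $\alpha_0<\alpha_1<\cdots$ tending to $\alpha$. We construct finite sets $\emptyset=F_0\subseteq F_1\subseteq\cdots$ such that
$$h(L(\alpha_j^+,F_j))>h-\varepsilon.\tag{8}$$

Given $F_j$, put $L=L(\alpha_{j+1}^+,F_j)$. Proposition 11 gives $h(L)>h(L(\alpha_j^+,F_j))$. So, by Corollary 8, the words that are cyclically in $L$ but not $\alpha_j^+$-free satisfy the hypothesis of Lemma 10.

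We obtain $L'\subseteq L$ with $h(L')>h-\varepsilon$, and an integer $n_j$ such that no word of $L'$ of length $2n_j$ is $\alpha_j^+$-free. Let $F_{j+1}$ consist of $F_j$ and all $\alpha_j^+$-free words of length $2n_j$. Then $L'\subseteq L(\alpha_{j+1}^+,F_{j+1})$, which gives (8) for $j+1$.

Put $L^*=\bigcap_jL(\alpha^+,F_j)$. This is a decreasing intersection. By (8), each of its terms has at least $e^{(h-\varepsilon)n}$ words of each length $n$. So the same holds for $L^*$. An infinite word with all factors in $L^*$ is $\alpha^+$-free, and it has a factor of exponent greater than $\alpha_j$ for every $j$. ∎

*Proof of Theorem A(b) and (c).* If $k\ge3$ and $\alpha\ge\mathrm{RT}(k)$, then $\gamma_k(\alpha^+)>1$ by Theorem B. The subshift of $L^*$ is nonempty, so it contains a uniformly recurrent word. This proves (b).

By Furstenberg's formula [7], a one-sided subshift of entropy $h$ over $k$ letters has Hausdorff dimension $h/\log k$. The set $\{x:E(x)=\alpha\}$ lies in the $\alpha^+$-free subshift, which gives the upper bound in (c). If $\gamma_k(\alpha^+)>1$, Proposition 12 gives the matching lower bound. If $\gamma_k(\alpha^+)=1$, the set is nonempty by part (a) and has dimension $0$. ∎

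## References

1. V. Bui, M. Rosenfeld, An explicit condition for boundedly supermultiplicative subshifts, arXiv:2410.19654.
2. A. Carpi, On Dejean's conjecture over large alphabets, *Theoret. Comput. Sci.* 385 (2007).
3. J. D. Currie, L. Mol, N. Rampersad, The number of threshold words on $n$ letters grows exponentially for every $n\ge27$, arXiv:1911.05779.
4. J. D. Currie, N. Rampersad, For each $\alpha>2$ there is an infinite binary word with critical exponent $\alpha$, arXiv:0802.4095.
5. J. D. Currie, N. Rampersad, A proof of Dejean's conjecture, *Math. Comp.* 80 (2011).
6. F. Dejean, Sur un théorème de Thue, *J. Combin. Theory Ser. A* 13 (1972).
7. H. Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation, *Math. Systems Theory* 1 (1967).
8. J. Karhumäki, J. Shallit, Polynomial versus exponential growth in repetition-free binary words, *J. Combin. Theory Ser. A* 105 (2004).
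9. A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, *Publ. Math. IHÉS* 51 (1980).
10. R. Kolpakov, M. Rao, On the number of Dejean words over alphabets of 5, 6, 7, 8, 9 and 10 letters, arXiv:1105.3116.
11. D. Krieger, J. Shallit, Every real number greater than 1 is a critical exponent, *Theoret. Comput. Sci.* 381 (2007).
12. L. Mol, N. Rampersad, The weak circular repetition threshold over large alphabets, arXiv:1912.11388.
13. P. Ochem, A generator of morphisms for infinite words, *RAIRO Theor. Inform. Appl.* 40 (2006).
14. J.-J. Pansiot, À propos d'une conjecture de F. Dejean sur les répétitions dans les mots, *Discrete Appl. Math.* 7 (1984).
15. M. Rao, Last cases of Dejean's conjecture, *Theoret. Comput. Sci.* 412 (2011).
16. M. Rosenfeld, Lower-bounds on the growth of power-free languages over large alphabets, arXiv:2008.05192.
17. A. M. Shur, On ternary square-free circular words, arXiv:1009.5759.
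18. A. M. Shur, I. A. Gorbunova, On the growth rates of complexity of threshold languages, *RAIRO Theor. Inform. Appl.* 44 (2010).
19. I. N. Tunev, On circular threshold words and other stronger versions of Dejean's conjecture (in Russian), arXiv:2512.24581.
20. I. N. Tunev, A. M. Shur, On two stronger versions of Dejean's conjecture, *MFCS 2012*, LNCS 7464.
21. E. Vaslet, Critical exponents of words over 3 letters, *Electron. J. Combin.* 18 (2011), P125.
22. P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
23. E. J. Williams, Experimental designs balanced for the estimation of residual effects of treatments, *Austral. J. Sci. Res. Ser. A* 2 (1949).
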